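\documentclass[10pt]{article}
\usepackage{amsfonts}\usepackage{amssymb}\usepackage{amsmath}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\XX}{\mathcal{X}}
\newcommand{\ZZ}{\mathcal{Z}}
\newcommand{\MM}{\mathcal{M}}
\newcommand{\Dom}{\mathcal{D}}
\newcommand{\la}{\lambda}
\newcommand{\jp}[1]{\langle #1\rangle}
\renewcommand{\Re}{\operatorname{Re}}
\renewcommand{\Im}{\operatorname{Im}}
\newcommand{\diag}{\operatorname{diag}}
\begin{document}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}
\pagestyle{plain}

\centerline{\bf On Riesz Bases and Spectral Expansions for Dirac Operators}
\centerline{\bf with Arbitrary Two-Point Boundary Conditions}
\bigskip

\begin{quote}
The Dirac system with a smooth complex-valued potential is studied under arbitrary two-point boundary conditions, irregular and degenerate ones included. We prove that the spectral expansions of all smooth functions flat at the endpoints converge, for some arrangement of parentheses, if and only if the problem is almost regular. In this case the root functions form a Riesz basis with parentheses in an explicit Sobolev space of variable order. For an analytic potential this happens as soon as the root functions are complete.
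\end{quote}
\bigskip

Let $L$ be the operator in $\HH=L_2((0,\pi);\mathbb{C}^N)$ defined by
$$
\ell y=By'+Vy,\qquad U(y)=U_0y(0)+U_1y(\pi)=0.\eqno(1)
$$
Here $B=-iJ$, $J=\diag(I_p,-I_{N-p})$, the complex matrix $V(x)$ belongs to $C^\infty[0,\pi]$, and the $N\times2N$ matrix $(U_0,U_1)$ has rank $N$. The classical Dirac operator corresponds to
$$
N=2,\qquad p=1,\qquad V=\begin{pmatrix}0&P(x)\\Q(x)&0\end{pmatrix}.
$$
We exclude only the case where every complex number is an eigenvalue, so $L$ has compact resolvent. We write $\|\cdot\|$ for the norm in $\HH$, $\Dom(L^m)$ for the domain of $L^m$, and $\Dom(L^\infty)=\bigcap_m\Dom(L^m)$. Put
$$
D=-i\frac{d}{dx},\qquad J_\pm=\frac{I\pm J}{2},\qquad(\Phi v)(x)=J_+v(x)+J_-v(\pi-x).
$$
Then $\Phi^2=I$ and $\Phi(Bv')=D\Phi v$.

The equation $\ell y=\la y$ has a formal matrix solution $G(x,\la)e^{i\la Jx}$ with $G=\sum_{k\ge0}G_k(x)\la^{-k}$. Its coefficients must satisfy $G_0=JG_0J$ and $G_{k+1}-JG_{k+1}J=\ell G_k$. Marking the block diagonal and off-diagonal parts of a matrix by $d$ and $o$, we determine them from
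$$
\begin{array}{c}
G_0^o=0,\qquad G_{k+1}^o=\frac12(\ell G_k)^o,\\[3pt]
B(G_k^d)'+V^dG_k^d+V^oG_k^o=0,\qquad G_k^d(0)=\delta_{k0}I.
\end{array}\eqno(2)
$$
The matrix $G_0$ is invertible, and we write $G^{-1}=\sum_{k\ge0}\tilde G_k(x)\la^{-k}$. Over the field $\KK=\mathbb{C}((\la^{-1}))$ of formal Laurent series consider the matrices
$$
\begin{array}{c}
A_0=U_0G(0,\la)J_++U_1G(\pi,\la)J_-,\\[3pt]
A_1=U_0G(0,\la)J_-+U_1G(\pi,\la)J_+.
\end{array}\eqno(3)
$$
The boundary conditions are regular when the constant terms of $\det A_0$ and $\det A_1$ are nonzero. Problem (1) is called {\it almost regular}, or Stone regular, if neither of these two series vanishes identically.

For the classical Dirac operator with regular conditions the root functions form a Riesz basis with parentheses in $\HH$, even if the potential is only summable [1--3]; for singular potentials see [4]. Djakov and Mityagin [5] and Makin [6] found out when the parentheses can be omitted. In particular, it is shown in [6] that this often fails if the conditions are not strongly regular.

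For non-regular conditions the results on Dirac systems concern mainly completeness [7--9]. Lunyov and Malamud [8] derive it from asymptotic expansions of the characteristic determinant, and obtain a criterion for analytic potentials and a special class of conditions. Almost regular scalar problems were studied by Stone [10], Khromov and Benzinger (see [11, Ch.~1]) and Shkalikov [12]. Their expansion theorems involve a loss of smoothness. This is not accidental: Minkin [13] proved that for scalar operators of even order an unconditional basis of root functions in $L_2$ forces regularity.

We show that the loss disappears if smoothness is measured by an exponent that depends linearly on $x$. Theorem 1 extends the Riesz basis theorem in this way to all almost regular problems. Theorem 2 shows that no larger class is possible, and that for analytic potentials this class consists of all problems with a complete root function system. Theorem 3 is a convergence criterion for an individual function. Smoothness of $V$ is used throughout, and nothing is claimed for merely summable potentials.

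Let us describe the spaces. Put $\jp{\xi}=(1+\xi^2)^{1/2}$. Let $s(x)=\sigma+\alpha x$ near $[0,\pi]$, and continue $s$ to a smooth real function which is constant near $\pm\infty$. The Hilbert space $H^s(\mathbb{R})$ consists of all $u\in H^{\min s}(\mathbb{R})$ such that $\mathrm{Op}(\jp{\xi}^{s(x)})u\in L_2(\mathbb{R})$, where
$$
\mathrm{Op}(a)u(x)=\frac1{2\pi}\int e^{ix\xi}a(x,\xi)\hat u(\xi)\,d\xi.
$$
By $H^s$ we denote the space of restrictions to $(0,\pi)$ with the quotient norm. Spaces of this kind are a standard tool in the theory of resonances. We use the following known facts [14, App.~A; 15, App.~A]. An operator with symbol in $\jp{\xi}^{m(x)}S^0_{1-\delta,\delta}$, $0<\delta<1/2$, maps $H^s(\mathbb{R})$ continuously into $H^{s-m}(\mathbb{R})$, and an elliptic operator has a parametrix. In particular, multiplication by smooth functions is bounded in $H^s$, the inclusions $Du\in H^s$ and $u\in H^{s+1}$ are equivalent, and near a point $x_0$ the space $H^s$ lies between the usual Sobolev spaces of orders $s(x_0)\pm\varepsilon$.

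Fix $h\in\mathbb{R}$ and let $\Gamma$ be the curve $\zeta=\xi+i(\alpha\ln\jp{\xi}+h)$, $\xi\in\mathbb{R}$. Then $H^s$ consists exactly of the functions
$$
u(x)=\int_\Gamma e^{i\zeta x}g(\zeta)\,d\zeta,\qquad \jp{\xi}^\sigma g\in L_2(\mathbb{R}),\eqno(5)
$$
and $\|u\|_{H^s}$ is equivalent to the infimum of $\|\jp{\xi}^\sigma g\|_{L_2}$ over all such representations. Indeed, (5) is the result of applying $e^{-hx}\mathrm{Op}(\jp{\xi}^{-s(x)})$ to an arbitrary element of $L_2(\mathbb{R})$. By ellipticity this gives all of $H^s$ up to smooth functions. Every $\varphi\in C_0^\infty(\mathbb{R})$ has the form (5) with $g=\hat\varphi/2\pi$, as one sees by shifting the contour. Equivalence of the norms follows from the open mapping theorem.

In particular, the exponentials are complete in $H^s$. Also, $H^s\subset H^{s'}$ whenever $s\ge s'$ on $[0,\pi]$. To see this, cut the symbol $\jp{\xi}^{-s(x)}$ off outside the neighborhood of $[0,\pi]$ of width $1/\ln(2+\xi^2)$. This does not change (5), and the new symbol has order $-s'(x)$.

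Let the problem be almost regular. The roots of the equation
$$
\det(A_0+zA_1)=0\eqno(4)
$$
are the eigenvalues of the invertible matrix $T=-A_1^{-1}A_0$. Split the polynomial in (4) into irreducible factors over $\KK$, listed with repetitions, and denote their degrees by $r_j$. By the Puiseux theorem the $j$th factor has the $r_j$ different roots $\tau_j(\mu)$, where $\mu$ runs over the values of $\la^{1/r_j}$ and $\tau_j\in\mathbb{C}((\mu^{-1}))$. For equal factors we take the same series. Let $\mu^{r_jd_j}$ be the leading power in $\tau_j$. Label the coordinates in $\mathbb{C}^N$ by the pairs $(j,k)$, $0\le k<r_j$, and put
$$
s_{jk}(x)=\sigma-\frac{k}{r_j}-\frac{d_jx}{\pi},\qquad Y_j=\bigoplus_{k=0}^{r_j-1}H^{s_{jk}},\qquad Y=\bigoplus_jY_j.
$$
Given a polynomial matrix $F(\la)$ and a positive integer $M$, set
$$
W=F(D)\,\Phi\sum_{k=0}^M\tilde G_k(x)\ell^{M-k},\qquad \|f\|_\XX^2=\|f\|^2+\|Wf\|_Y^2.\eqno(6)
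$$
Denote by $\XX$ the Hilbert space of all $f\in\HH$ with $Wf\in Y$, and by $X$ the closure of $\Dom(L^\infty)$ in $\XX$. Below, a parenthesis always consists of the whole root subspaces of finitely many eigenvalues.

\medskip
{\bf Theorem 1.} {\it Let problem (1) be almost regular. Then there exist $F$ and $M$ such that the following assertions hold for every sufficiently large $\sigma$ for which no $s_{jk}(\pi)$ belongs to $\frac12+\mathbb{Z}$.

1) The operator $W:\XX\to Y$ is Fredholm. The subspace $X$ has finite codimension in $\XX$, and its smooth elements are singled out by finitely many boundary conditions.

2) The root functions of $L$ form a Riesz basis with parentheses in $X$. With finitely many exceptions, the dimension of a parenthesis equals the multiplicity of one of the roots of (4), and so does not exceed $N$.

3) If (4) has no multiple roots, the normalized root functions form a usual Riesz basis in $X$.}

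\medskip
Proof. The letter $C$ denotes constants independent of $\la$. The letter $c$ denotes exponents which may change from line to line but do not depend on $M$. Let $\hat G,\hat A_0,\hat A_1$ be the partial sums of $G,A_0,A_1$ up to $\la^{-M}$. Relations (2) and (3) give
$$
\begin{array}{c}
(\ell-\la)\hat G\Phi u=J\hat GJ\,\Phi(D-\la)u+\la^{-M}(\ell G_M)\Phi u,\\[3pt]
U(\hat G\Phi u)=\hat A_0u(0)+\hat A_1u(\pi).
\end{array}\eqno(7)
$$

Step 1. We bring $T$ to a normal form. Put $d=\max|d_j|$. Choose an integer $b\ge2$ such that for any two different roots $\tau,\tilde\tau$ of (4) the leading exponent of $\la$ in $\tau/\tilde\tau-1$ exceeds $1-b$. Put $\kappa=b+d+1$ and fix an integer
$$
K\ge2\kappa+3d+2.
$$
Let $\theta_j$ be the Laurent polynomial obtained from $\tau_j$ by dropping the powers $\mu^a$ with $a/r_j\le-K-1$. This changes neither the leading terms of the roots nor those of their nonzero differences.

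Let $\Lambda_r$ be the $r\times r$ matrix with ones just above the diagonal, $\la$ in the lower left corner and zeros elsewhere. Its eigenvalues are the roots of $\mu^r=\la$, with right and left eigenvectors
$$
e(\mu)=(1,\mu,\ldots,\mu^{r-1})^{\top},\qquad e^*(\mu)=r^{-1}(1,\mu^{-1},\ldots,\mu^{1-r}).
$$
The entry $(k,l)$ of $\Lambda_r^a$ is $\la^{(a+k-l)/r}$ if this exponent is an integer, and zero otherwise. Hence the entries of $T_0=\bigoplus_j\theta_j(\Lambda_{r_j})$ are Laurent polynomials in $\la$, and
$$
\theta_j(\Lambda_{r_j})_{kl}=O(|\la|^{d_j+(k-l)/r_j}).\eqno(8)
$$

Over $\KK$ the matrix $T$ is similar to a block triangular matrix whose diagonal blocks have irreducible characteristic polynomials. These blocks are similar to the matrices $\tau_j(\Lambda_{r_j})$. Conjugation by suitable powers of $\la$ on the blocks makes the off-diagonal blocks $O(\la^{-K})$. Truncate the resulting similarity far enough and multiply it by a power of $\la$. We obtain a polynomial matrix $F$, $\det F\not\equiv0$, for which
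$$
FTF^{-1}=T_0+O(\la^{-K}).\eqno(9)
$$
This matrix is fixed from now on, and $M$ is chosen sufficiently large afterwards.

Step 2. Put $z=e^{i\pi\la}$. On a disk of radius 2 far from the origin the eigenvalues of $T_0$ are holomorphic branches $\theta(\la)$ of the functions $\theta_j(\la^{1/r_j})$. They satisfy $|\theta|\asymp|\la|^{d_j}$ and $\theta'/\theta=O(1/\la)$. Denote by $\la_\nu$ the different points with $|\la|>R$, $R$ large, at which $z$ equals one of these branches. For the corresponding $j$ we have
$$
\Im\la_\nu=-\frac{d_j}{\pi}\ln\jp{\Re\la_\nu}+O(1).\eqno(10)
$$

Write $z/\theta=e^{i\pi w(\la)}$, so that $w'=1+O(1/\la)$. It follows that points belonging to one branch are at distance at least 1 from each other. By (10), the number of $\nu$ with $\Re\la_\nu$ in a unit interval is uniformly bounded. If $\la_\nu$ and $\la_{\nu'}$ belong to different branches $\theta,\tilde\theta$ and $|\la_\nu-\la_{\nu'}|\le1$, then
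$$
|\la_\nu|^{1-b}\le|\theta(\la_\nu)/\tilde\theta(\la_\nu)-1|\le C|\la_\nu-\la_{\nu'}|.
$$
Thus each $\la_\nu$ belongs to just one of the different branches, and the disks $\Omega_\nu=\{|\la-\la_\nu|<|\la_\nu|^{-b}\}$ have disjoint closures.

The elementary inequality
$$
C|e^{i\pi w}-1|\ge\min\{1,\operatorname{dist}(w,2\mathbb{Z})\}\,(1+|e^{i\pi w}|)
$$
gives $C|z-\theta|\ge|\la|^{-b}(|z|+|\theta|)$ for large $\la$ outside the disks. The eigenprojections $e(\mu)e^*(\mu)$ are $O(|\la|)$. Therefore, for the same $\la$,
$$
|(z-T_0)^{-1}|\le\frac{C|\la|^\kappa}{1+|z|}.\eqno(11)
$$

Step 3. We estimate the resolvent. Define $\MM(\la)$ by
$$
\hat A_0+z\hat A_1=\hat A_1F^{-1}\MM F.
$$
The matrix $\MM-(z-T_0)$ is rational, and by (9) it is $O(|\la|^{-K})$ if $M$ is large. Hence for large $\la$ outside the disks
$$
|\MM^{-1}-(z-T_0)^{-1}|\le C|\la|^{2\kappa-K},\qquad|(\hat A_0+z\hat A_1)^{-1}|\le\frac{C|\la|^c}{1+|z|}.\eqno(12)
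$$
Let $f=\hat G\Phi u\in H^1$ and $g=(D-\la)u$. If $\Im\la\ge0$, then, uniformly in $x$,
$$
u(x)=e^{i\la x}u(0)+O(\|g\|),\qquad(\hat A_0+z\hat A_1)u(0)=U(f)+O(\|g\|).
$$
If $\Im\la\le0$, then
$$
u(x)=e^{i\la(x-\pi)}u(\pi)+O(\|g\|),\qquad(z^{-1}\hat A_0+\hat A_1)u(\pi)=U(f)+O(\|g\|).
$$
By (7), $\|g\|\le C\|(\ell-\la)f\|+C|\la|^{-M}\|f\|$. For large $M$ the last term can be absorbed, and (12) yields
$$
\|f\|\le C|\la|^c\bigl(\|(\ell-\la)f\|+|U(f)|\bigr).\eqno(13)
$$

So all but finitely many eigenvalues lie in the disks, the resolvent is $O(|\la|^c)$ outside them, and the Riesz projection $\Pi_\nu$ of the disk $\Omega_\nu$ has norm $O(|\la_\nu|^c)$. We add the remaining eigenvalues to the list of the points $\la_\nu$, each with its own Riesz projection. For $f\in\Dom(L^m)$,
$$
(L-\la)^{-1}f=-\sum_{k=0}^{m-1}\la^{-k-1}L^kf+\la^{-m}(L-\la)^{-1}L^mf.
$$
Integrate this identity, with $m$ large, over the circles $\partial\Omega_\nu$ and over large circles centered at zero which miss the disks. We find that $f=\sum_\nu\Pi_\nu f$, the series being absolutely convergent in $\HH$. If $f\in\Dom(L^\infty)$, the same applies to every $L^kf$, and the series converges in $C^\infty[0,\pi]$. Thus the root functions are complete in $X$ and in $\HH$.

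Step 4. We construct root functions. For $\la\in\partial\Omega_\nu$ let $Z(x,\la)$ be the matrix solution of the problem
$$
(\ell-\la)Z=0,\qquad U(Z)=\hat A_1F^{-1}.
$$
By (7), the function $Z_0=\hat G\Phi(e^{i\la x}F^{-1}\MM^{-1})$ satisfies the same boundary condition. Since $|e^{i\la x}|\le C|\la|^d$ by (10), the norm of $(\ell-\la)Z_0$ in $H^l$ is $O(|\la|^{l+c-M})$ for every integer $l\ge0$, with $c$ independent of $l$. Using (13) and then differentiating the equation, we get the same bound for $Z-Z_0$. Since $\ell Z=\la Z$, it follows from (6) and (12) that in $H^l$
$$
\la^{-M}WZ=e^{i\la x}\MM^{-1}+O(|\la|^{l+c-M})=e^{i\la x}(z-T_0)^{-1}+O(|\la|^{l+d+2\kappa-K}).
$$

Let $\la_\nu$ belong to the branch $\theta$, and let $j$ be a block which has this branch as an eigenvalue. The number of such $j$ is the multiplicity of the corresponding root of (4). There is a unique $\mu_\nu$ with $\mu_\nu^{r_j}=\la_\nu$ and $\theta_j(\mu_\nu)=e^{i\pi\la_\nu}$. Denote by $e_{\nu j}$ the vector equal to $e(\mu_\nu)$ in the $j$th block and to zero elsewhere. The function $(z-T_0)^{-1}e_{\nu j}$ has a simple pole at $\la_\nu$ with residue $e_{\nu j}/a_\nu$, where $a_\nu=i\pi\theta(\la_\nu)-\theta'(\la_\nu)=O(|\la_\nu|^d)$. Put
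$$
y_{\nu j}=\frac{a_\nu|\la_\nu|^{-\sigma}}{2\pi i}\oint_{\partial\Omega_\nu}\la^{-M}Ze_{\nu j}\,d\la,\qquad\varphi_{\nu j}=|\la_\nu|^{-\sigma}e^{i\la_\nu x}e_{\nu j}.
$$
We have $Z=Z_1-(L-\la)^{-1}(\ell-\la)Z_1$, where $Z_1$ is any smooth function holomorphic in $\la$ with $U(Z_1)=\hat A_1F^{-1}$. Therefore $y_{\nu j}\in\Pi_\nu\HH$. Take $l$ with $\sigma+d<l\le\sigma+d+1$, so that $H^l\subset Y$. By the choice of $K$,
$$
\|Wy_{\nu j}-\varphi_{\nu j}\|_Y+\|y_{\nu j}\|\le C|\la_\nu|^{-1}.\eqno(14)
$$

Step 5. We prove that for fixed $j$ the functions $\varphi_{\nu j}$, $|\la_\nu|>R$, form a Riesz basis of a subspace of finite codimension in $Y_j$. The scheme is that of the Levin--Golovin theorem and its version for Sobolev spaces of constant order (see [16] and the references there), with the real line replaced by a logarithmic curve. In this step we omit the index $j$, except in $d_j$. Take $\Gamma$ with $\alpha=-d_j/\pi$ and with $h$ so large that $C|\zeta-\la_\nu|\ge\jp{\xi-\xi_\nu}$ on $\Gamma$, where $\xi_\nu=\Re\la_\nu$. By (10),
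$$
|\Im(\zeta-\la_\nu)|\le C(1+\ln\jp{\xi-\xi_\nu}),\qquad\zeta\in\Gamma.\eqno(15)
$$

Let $\chi\in C_0^\infty(\mathbb{R})$ equal 1 on $[0,\pi]$. Then $e^{i\la_\nu x}$ has the form (5) with $g=\hat\chi(\zeta-\la_\nu)/2\pi$. By (15), this $g$ decays faster than any power of $\jp{\xi-\xi_\nu}$, uniformly in $\nu$. Hence the $k$th component of a finite sum $\sum\beta_\nu\varphi_\nu$ has a representation (5) with
$$
\jp{\xi}^{\sigma-k/r}|g|\le C\sum_\nu|\beta_\nu|\jp{\xi-\xi_\nu}^{-2}.
$$
Schur's test gives
$$
\Bigl\|\sum\beta_\nu\varphi_\nu\Bigr\|_Y^2\le C\sum|\beta_\nu|^2.\eqno(16)
$$

For the opposite inequality we construct a biorthogonal system. Write $s_k(\pi)=m_k+\gamma_k$ with $m_k\in\mathbb{Z}$ and $|\gamma_k|<1/2$. Put
$$
\mathcal{P}(\la)=\diag(\la^{m_k}),\qquad\mathcal{Q}(\la)=\mathcal{P}(\la)\theta(\Lambda_r),\qquad\Xi(\la)=e^{i\pi\la}\mathcal{P}(\la)-\mathcal{Q}(\la).
$$
For large $\sigma$ the matrices $\mathcal{P}$ and $\mathcal{Q}$ are polynomial. The row vector
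$$
\omega_\nu=|\la_\nu|^\sigma e^{-i\pi\la_\nu}e^*(\mu_\nu)\mathcal{P}(\la_\nu)^{-1}
$$
satisfies $\omega_\nu\Xi(\la_\nu)=0$. Consequently the functional
$$
\psi_\nu(u)=\omega_\nu\bigl[(\mathcal{P}(D)v)(\pi)-(\mathcal{Q}(D)v)(0)\bigr],\qquad\mbox{where }(D-\la_\nu)v=u,
$$
does not depend on the choice of $v$. Apart from integrals of $u$, it contains only derivatives of $u_k$ at $\pi$ of order at most $m_k-1<s_k(\pi)-\frac12$ and, by (8), derivatives of $u_l$ at $0$ of order at most $s_l(0)-\min_k\gamma_k-1<s_l(0)-\frac12$. So it is continuous on $Y_j$. For a constant vector $a$,
$$
\psi_\nu(e^{i\zeta x}a)=\frac{\omega_\nu\Xi(\zeta)a}{\zeta-\la_\nu}.\eqno(17)
$$
Hence $\psi_\nu(\varphi_{\nu'})=0$ for $\nu'\ne\nu$. Letting $\zeta\to\la_\nu$, we get
$$
\psi_\nu(\varphi_\nu)=i\pi-\theta'(\la_\nu)/\theta(\la_\nu)=i\pi+o(1).
$$

By (8) and (10),
$$
|(\omega_\nu)_k|\le C\jp{\xi_\nu}^{\gamma_k},\qquad\jp{\xi}^{\gamma_k}|\Xi_{kl}(\zeta)|\le C\jp{\xi}^{\sigma-l/r},\quad\zeta\in\Gamma.\eqno(18)
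$$
Further, for $|\gamma|<1/2$ and any scalar function $g$,
$$
\sum_\nu\jp{\xi_\nu}^{2\gamma}\biggl|\int_\Gamma\frac{g(\zeta)\,d\zeta}{\zeta-\la_\nu}\biggr|^2\le C\int\jp{\xi}^{2\gamma}|g|^2d\xi.\eqno(19)
$$
Indeed, by (15), for $t\in[\xi_\nu,\xi_\nu+1]$ the kernel $(\zeta-\la_\nu)^{-1}$ differs from $(\xi-t+i)^{-1}$ by $O(\jp{\xi-t}^{-7/4})$. Convolution with $\jp{\xi}^{-7/4}$ is bounded in $L_2(\mathbb{R},\jp{\xi}^{2\gamma}d\xi)$ because $\jp{t}^\gamma\jp{\xi}^{-\gamma}\le C\jp{\xi-t}^{1/2}$. The Cauchy integral with kernel $(\xi-t+i)^{-1}$ is bounded there because the weight satisfies the condition $(A_2)$ [17]. Integration in $t$ gives (19).

Represent the components of $u\in Y_j$ in the form (5), at first with compactly supported densities. Then (17)--(19) and continuity of $\psi_\nu$ imply $\sum_\nu|\psi_\nu(u)|^2\le C\|u\|_Y^2$. For $u=\sum\beta_\nu\varphi_\nu$ this is the inequality opposite to (16).

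Now let a continuous functional $\psi$ on $Y_j$ annihilate all $\varphi_\nu$. Define an entire row function by $\Theta(\la)a=\psi(e^{i\la x}a)$. It is $O(|\la|^l(1+|z|))$ at infinity, with $l$ as in Step 4. Since $\Theta(\la_\nu)e(\mu_\nu)=0$, the function $\Theta\Xi^{-1}$ has no poles in $|\la|>R$. By (11) and the maximum principle, it is $O(|\la|^{l+\kappa})$ there. So it is a rational function with bounded growth exponent, and its poles are, with multiplicities, among the poles of $\Xi^{-1}$ in $|\la|\le R$. Such functions form a finite-dimensional space. As the exponentials are complete, $\Theta$ determines $\psi$. Hence the codimension is finite.

Step 6. The right-hand sides of (14) are square summable. By Step 5, after increasing $R$, the functions $Wy_{\nu j}$, $|\la_\nu|>R$, form a Riesz basis of a subspace of finite codimension in $Y$. By (6) and (14), the functions $y_{\nu j}$ then form a Riesz basis of their closed span $X_0$ in $\XX$.

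The kernel of $W$ is finite-dimensional, since $\det F\not\equiv0$ and the sum in (6) has the invertible leading coefficient $\tilde G_0B^M$. As $WX_0$ is closed and of finite codimension, $W$ is Fredholm and $X_0$ has finite codimension in $\XX$.

The projections $\Pi_\nu$ are continuous in $\XX$, and $\Pi_\nu X_0$ is spanned by the functions $y_{\nu j}$ with the given $\nu$. Vectors chosen from $\Pi_\nu\HH\setminus\Pi_\nu X_0$ for different $\nu$ are therefore linearly independent modulo $X_0$. Thus $\Pi_\nu\HH=\Pi_\nu X_0$ for all but finitely many $\nu$. Together with the completeness proved in Step 3, this gives assertions 2) and 3).

Finally, a functional on $\XX$ which annihilates $X$ vanishes on $C_0^\infty(0,\pi)$. On smooth functions it is therefore a finite linear combination of derivatives at $0$ and $\pi$. Theorem 1 is proved.

\medskip
In concrete cases the operator $W$ can be eliminated. Consider conditions under which the unperturbed operator has no eigenvalues at all.

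\medskip
{\bf Corollary.} {\it For the classical Dirac operator with the conditions $y_1(0)=y_2(\pi)=0$ and with $P(0)Q(\pi)\ne0$, the normalized root functions form a usual Riesz basis in the space}
$$
\{f\in H^{1-x/\pi}\oplus H^{x/\pi}:\ f_1(0)=f_2(\pi)=0\}.
$$

Proof. Here $G_0=I$ and $G_1^o=V/2$, so (3) gives
$$
T=-2\la\begin{pmatrix}0&1/Q(\pi)\\1/P(0)&0\end{pmatrix}+O(1).
$$
The leading matrix has different eigenvalues. Hence the roots of (4) are simple, $r_j=d_j=1$, and in (9) we can take $F$ with invertible leading coefficient. Take an integer $\sigma$ and put $\ZZ_t=H^{t+1-x/\pi}\oplus H^{t+x/\pi}$. Note that $\Phi\ZZ_t=H^{t+1-x/\pi}\oplus H^{t+1-x/\pi}$.

Let $\mathcal{G}$ be a differential operator of order $n$ with smooth coefficients and an invertible diagonal leading coefficient. For $f\in\HH$ the inclusions $\mathcal{G}f\in\ZZ_t$ and $f\in\ZZ_{t+n}$ are equivalent. Indeed, the orders $s_1,s_2$ of $\ZZ_t$ differ by at most 1 on $[0,\pi]$, so the second inclusion implies the first. Conversely, let $\mathcal{G}f\in\ZZ_t$. Near a point $x_0$ we have $f\in H^a$ for every constant $a<n+\min_js_j(x_0)$, and the equation gives $f_j\in H^{s_j+n}+H^{a+1}$. This proves the assertion, except for $f_1$ near $0$ and $f_2$ near $\pi$. There it follows by using the equation once more, since the other component is already known to have the required smoothness.

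Thus $\XX=\ZZ_t$ for some positive integer $t$. By the same fact, if $\la_0$ is a resolvent point and $t\ge0$, then $L-\la_0$ maps $\{f\in\ZZ_{t+1}:U(f)=0\}$ isomorphically onto $\ZZ_t$. It maps $\Dom(L^\infty)$ and each root subspace onto themselves. So the root functions form a Riesz basis in the closure of $\Dom(L^\infty)$ in $\ZZ_0$. The annihilator of this closure consists of functionals supported at $0$ and $\pi$. The only such functionals continuous on $\ZZ_0$ are the combinations of $f_1(0)$ and $f_2(\pi)$, and these vanish on $\Dom(L)$. The corollary is proved.

\medskip
Remark. Theorem 1 also adds something for regular conditions. Take the classical operator with periodic conditions and write $G(0,\la)^{-1}G(\pi,\la)=(h_{jk})$. Equation (4) becomes $h_{11}z^2-2z+h_{22}=0$, with discriminant $-4h_{12}h_{21}$. Suppose that $P(\pi)\ne P(0)$, $Q(\pi)=Q(0)$ and $Q'(\pi)\ne Q'(0)$. Then $h_{12}$ and $h_{21}$ have exact orders $\la^{-1}$ and $\la^{-2}$. By [6, Lemma 2] the root functions are not a Riesz basis in $\HH$, whereas in $X$ they are a usual Riesz basis.

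\medskip
We turn to necessity. Call a function {\it flat} if it is smooth and all its derivatives, of order zero included, vanish at $0$ and $\pi$. The next two lemmas use approximate eigenfunctions, a well-known device for non-self-adjoint operators [18]. The difficulty in Lemma 1 is that nothing is assumed about the parentheses.

\medskip
{\bf Lemma 1.} {\it Let $S_k$ be the Riesz projections of some finite sets of eigenvalues. If $S_kf\to f$ in $\HH$ for every flat $f$, then the problem is almost regular.}

\medskip
Proof. The flat functions form a Fr\'echet space. By the Banach--Steinhaus theorem, $\|S_kf\|\le C\|f\|_{H^m}$ on this space for some $m\ge1$. So $S_kf\to f$ on $H_0^m$, which is a closed subspace of finite codimension in $\Dom(L^m)$. Convergence also holds for the functions $(L-\la_0)^{-m}f$ with flat $f$, where $\la_0$ is a resolvent point, and these are dense in $\Dom(L^m)$. The sum of the two subspaces is the whole of $\Dom(L^m)$. Since $S_k$ commutes with $L$, for every $l\ge0$ we obtain
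$$
\|S_kf\|_{H^l}\le C\|f\|_{H^{m+l}},\qquad\|S_kf-f\|_{H^l}\to0,\qquad f\in\Dom(L^{m+l}).\eqno(20)
$$

Suppose that the kernel of $A_0$ over $\KK$ has dimension $\rho>0$. Choose $\rho$ coordinates which parametrize the kernel, and let $E$ be the constant $\rho\times N$ matrix selecting them. There is an $N\times\rho$ matrix $n(\la)$ over $\KK$ with $A_0n=0$ and $En=I$. Let $\hat n$ be its partial sum up to $\la^{-M}$. The rows of $A_0$ and $E$ together have rank $N$. So, with exponents $c$ independent of $M$, for large $M$ and large $|\la|$ we have
$$
\hat A_0\hat n=O(|\la|^{c-M}),\qquad E\hat n=I,\qquad|a|\le C|\la|^c(|\hat A_0a|+|Ea|),\quad a\in\mathbb{C}^N.
$$

Let $\la=i\eta$ with large $\eta>0$. For $f=\hat G\Phi u$ put $\beta_\eta f=Eu(0)$; then $|\beta_\eta f|\le C\|f\|_{H^1}$. If $U(f)=0$, then
$$
\hat A_0u(0)=-\hat A_1u(\pi),\qquad|u(\pi)|\le e^{-\pi\eta}|u(0)|+C\|(D-\la)u\|.
$$
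Arguing as for (13) and differentiating the equation, we find that for $f\in\Dom(L)\cap H^{m+1}$
$$
\|f\|_{H^{m+1}}\le C\eta^c\bigl(\|(L-i\eta)f\|_{H^m}+|\beta_\eta f|\bigr).\eqno(21)
$$

Consider the matrix function $q_\eta=\hat G\Phi(e^{-\eta x}\hat n)$, for which $\beta_\eta q_\eta=I$. By (7), the norm $\|(\ell-i\eta)q_\eta\|_{H^{2m}}$ and the values $U(\ell^jq_\eta)$, $0\le j\le2m$, are $O(\eta^{c-M})$. The forms $f\mapsto U(\ell^jf)$ are linearly independent. So these values can be removed by subtracting a combination of fixed smooth functions with coefficients $O(\eta^{c-M})$. After multiplying on the right by a matrix close to $I$, we get a matrix function $f_\eta$, continuous in $\eta$, with columns in $\Dom(L^{2m+1})$, such that
$$
\beta_\eta f_\eta=I,\qquad\|f_\eta\|_{H^{2m+1}}\le C\eta^c,\qquad\|(L-i\eta)f_\eta\|_{H^{2m}}\le C\eta^{c-M}.\eqno(22)
$$

Introduce the $\rho\times\rho$ matrices $a_k(\eta)=\beta_\eta S_kf_\eta$. They are continuous in $\eta$, and by (20) they are $O(\eta^c)$ uniformly in $k$. The function $v=S_kf_\eta-f_\eta a_k$ satisfies $\beta_\eta v=0$. By (20) and (22), $\|(L-i\eta)v\|_{H^m}\le C\eta^{c-M}$. Now (21) gives $\|v\|_{H^{m+1}}\le C\eta^{c-M}$. Since $S_k^2=S_k$, we obtain
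$$
|a_k-a_k^2|=|\beta_\eta S_kv|\le C\eta^{c-M}
$$
uniformly in $k$.

Fix $M>c$ and $\eta_0$ such that the right-hand side is less than $1/4$ for $\eta\ge\eta_0$. If $\Re w=1/2$, then $w-w^2\ge1/4$. Hence $a_k(\eta)$ has no eigenvalues on this line, and the number of its eigenvalues to the right of the line is constant on $[\eta_0,\infty)$. By (20), $a_k(\eta_0)\to I$, so this number equals $\rho$ for large $k$.

On the other hand, fix $k$. On the finite-dimensional space $S_k\HH$ the inverse of $L-i\eta$ tends to zero as $\eta\to\infty$. Since $(L-i\eta)S_kf_\eta=S_k(L-i\eta)f_\eta$, estimate (22) implies $S_kf_\eta\to0$, and therefore $a_k(\eta)\to0$. This contradiction shows that $\det A_0\ne0$.

For $A_1$ the argument is the same, with $\la=-i\eta$, $\beta_\eta f=Eu(\pi)$ and $e^{\eta(x-\pi)}$ in place of $e^{-\eta x}$. Lemma 1 is proved.

\medskip
{\bf Lemma 2.} {\it If $V$ is analytic on $[0,\pi]$ and the root functions are complete in $\HH$, then the problem is almost regular.}

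\medskip
Proof. Suppose that $\det A_0=0$; the case of $A_1$ is treated in the same way in the lower half-plane. By (2), $G_{k+1}$ is obtained from $G_k$ by one differentiation and by operations which are uniformly bounded in the supremum norm on the complex $\delta$-neighborhoods of $[0,\pi]$, $\delta\le\delta_0$. Applying the Cauchy estimate $k$ times, with $\delta$ decreased by $\delta_0/2k$ each time, we get $|G_k|+|G_k'|\le(Ck)^k$ on $[0,\pi]$ for $k\ge1$.

By Cramer's rule, $A_0$ has a nonzero null vector $n(\la)$ whose nonzero entries are, up to sign, minors of $A_0$ (the empty minor is 1). The coefficients of $n$ therefore satisfy an estimate of the same form. Take $\la=i\eta$ and truncate $G$ and $n$ at $M=[\delta_1\eta]$, where $\delta_1>0$ is small. The term of index $k$, $1\le k\le M$, of either series is at most $(C\delta_1)^k$, and $\hat A_0\hat n$ contains only products of total index greater than $M$. By (7), for $q=\hat G\Phi(e^{-\eta x}\hat n)$ both $(\ell-i\eta)q$ and $U(q)$ are exponentially small, while $\|q\|$ is bounded below by a power of $\eta$. After an exponentially small correction of the boundary values, we conclude that
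$$
\|(L-i\eta)^{-1}\|\ge e^{\varepsilon\eta}\eqno(23)
$$
for some $\varepsilon>0$ and all large $\eta$ such that $i\eta$ is a resolvent point.

In terms of $u=\Phi y$, the problem $(\ell-\la)y=f$, $(\Phi y)(0)=a$ reads
$$
u(x)=e^{i\la x}a+i\int_0^xe^{i\la(x-t)}\bigl[\Phi(f-V\Phi u)\bigr](t)\,dt.
$$
In a half-plane $\Im\la\ge h$ with large $h$ it is solved by iteration in $C[0,\pi]$. Thus $y=\mathcal{Y}(\la)a+\mathcal{R}(\la)f$, where $\mathcal{Y}$ and $\mathcal{R}$ are bounded holomorphic families of operators into $C[0,\pi]$. We have
$$
(L-\la)^{-1}=\mathcal{R}-\mathcal{Y}(U\mathcal{Y})^{-1}U\mathcal{R}.
$$
Hence $\Delta=\det U\mathcal{Y}\not\equiv0$ has the following property: both $\Delta(\la)$ and $\Delta(\la)(L-\la)^{-1}$ are bounded and holomorphic in the half-plane.

We claim that whenever $\Delta$ has this property, so does $\Delta_1=e^{-i\varepsilon\la}\Delta$. By (23), $\Delta_1$ is bounded on the imaginary ray. By the Phragm\'en--Lindel\"of theorem for the two quadrants, it is bounded in the half-plane. If $f$ is a finite combination of root functions, then $(L-\la)^{-1}f$ is rational and vanishes at infinity. So $\Delta_1(\la)(L-\la)^{-1}f$ is bounded and holomorphic. It is then bounded by its supremum on the line $\Im\la=h$, which does not exceed $C\|f\|$. Completeness proves the claim.

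Thus $e^{-ik\varepsilon\la}\Delta$ is bounded for every $k$, which forces $\Delta\equiv0$. This contradiction proves Lemma 2.

\medskip
{\bf Theorem 2.} {\it For arbitrary boundary conditions (1) the following assertions are equivalent.

a) The problem is almost regular.

b) For some arrangement of parentheses, the spectral expansion of every flat function converges to this function in $\HH$.

c) The root functions form a Riesz basis with parentheses in some Hilbert space which is continuously embedded in $\HH$ and contains all flat functions.

If $V$ is analytic on $[0,\pi]$, they are also equivalent to the following one.

d) The root functions are complete in $\HH$.}

\medskip
Proof. Flat functions belong to $\Dom(L^\infty)$, so a) implies c) by Theorem 1, with the space $X$. Clearly c) implies b), and b) implies a) by Lemma 1. Since flat functions are dense in $\HH$, b) implies d). For analytic $V$, d) implies a) by Lemma 2. Theorem 2 is proved.

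\medskip
Remark. For scalar operators with smooth coefficients Minkin [11, Ch.~1] conjectured that polynomial growth of the Green function implies Stone regularity. A polynomial resolvent bound on a sequence of expanding circles implies b), as in Step 3. So Theorem 2 contains a stronger form of this assertion for Dirac systems.

\medskip
It remains to consider functions without any smoothness. Let the problem be almost regular. Number the projections of Step 3 as $\Pi_1,\Pi_2,\ldots$ so that $R_n=|\Re\la_n|$ does not decrease. For $f\in\HH$, continued by zero, put
$$
\mathcal{F}_Rf(x)=\int\frac{\sin Rt}{\pi t}f(x+t)\,dt.
$$
The next theorem is an analogue of Riemann's localization principle. For scalar operators, equiconvergence theorems of Khromov and localization theorems for general eigenfunction series are presented in [11, Ch.~1, 4]. The proof uses Levitan's wave equation method.

\medskip
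{\bf Theorem 3.} {\it Let the problem be almost regular, let $f\in\HH$, and let $\mathcal{I}\subset(0,\pi)$ be an open interval. The series $\sum_n\Pi_nf$ converges to $f$ in $L_{2,loc}(\mathcal{I})$ if and only if its terms tend to zero in $L_{2,loc}(\mathcal{I})$. In this case
$$
\sum_{n\le k}\Pi_nf-\mathcal{F}_{R_k}f\to0\eqno(24)
$$
uniformly on compact subsets of $\mathcal{I}$, and the series converges to $f$ almost everywhere on $\mathcal{I}$.}

\medskip
Proof. Necessity is obvious. We have $\mathcal{F}_Rf\to f$ in $L_2$ and, by Carleson's theorem [19], almost everywhere. So it suffices to prove (24). Fix a segment $\mathcal{I}_0\subset\mathcal{I}$ and $\delta>0$ such that the closed $\delta$-neighborhood $\mathcal{I}_1$ of $\mathcal{I}_0$ lies in $\mathcal{I}$.

Let $w_f(t,x)$ be the solution of the hyperbolic system $\partial_tw=i\ell w$ with $w(0,x)=f(x)$ in the domain of determinacy $|t|\le\min\{x,\pi-x\}$. Successive approximations along the characteristics give Riemann's formula
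$$
w_f(t,x)=a_+(t,x)f(x+t)+a_-(t,x)f(x-t)+\int_{x-t}^{x+t}\mathcal{K}(t,x,s)f(s)\,ds,\eqno(25)
$$
where $\mathcal{K}$ is bounded and $a_\pm=J_\pm+O(t)$. If $f$ is a finite combination of root functions, then $w_f=e^{itL}f$ by uniqueness.

Let $y\in\Pi_n\HH$ and $x\in\mathcal{I}_0$. The function $v(t)=e^{-it\la_n}w_y(t,x)$ satisfies a scalar equation with constant coefficients, of order $N_1=\max_n\dim\Pi_n\HH$, whose characteristic roots lie in the unit disk. By compactness of this family of equations, the values $v^{(l)}(0)$, $l<N_1$, are uniformly bounded by a multiple of the $L_2$ norm of $v$ on either of the intervals $(\delta/2,\delta)$ and $(-\delta,-\delta/2)$. Choose the interval on which $t\Im\la_n\le0$. Then (25) gives
$$
|((L-\la_n)^ly)(x)|\le Ce^{-\delta|\Im\la_n|/2}\|y\|_{L_2(\mathcal{I}_1)},\qquad l<N_1.
$$
On $\Pi_n\HH$ an entire function $g(L)$ can be replaced by its Hermite interpolation polynomial. Therefore
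$$
|(g(L)y)(x)|\le Ce^{-\delta|\Im\la_n|/2}\max_{|\la-\la_n|\le2}|g(\la)|\ \|y\|_{L_2(\mathcal{I}_1)}.\eqno(26)
$$

Take $\chi\in C_0^\infty(-\delta/2,\delta/2)$ equal to 1 near zero, and put
$$
g_R(\la)=\int\chi(t)\frac{\sin Rt}{\pi t}e^{it\la}dt=\frac1{2\pi}\int_{-R}^R\hat\chi(\xi-\la)\,d\xi.
$$
The last expression with $R=\infty$ equals 1. Hence, for $|\la-\la_n|\le2$ and every $m$,
$$
|g_{R_k}(\la)-\mathbf{1}_{n\le k}|\le C_me^{\delta|\Im\la_n|/2}\jp{R_n-R_k}^{-m}.\eqno(27)
$$
For $x\in\mathcal{I}_0$ we have
$$
\mathcal{T}_kf(x):=\int\chi(t)\frac{\sin R_kt}{\pi t}w_f(t,x)\,dt=\sum_n(g_{R_k}(L)\Pi_nf)(x).
$$
Indeed, this holds for root functions, which are complete. Both sides are continuous in $f\in\HH$ by (25)--(27) and the polynomial bound for $\|\Pi_n\|$. Now (26) and (27) imply
$$
\max_{\mathcal{I}_0}\Bigl|\sum_{n\le k}\Pi_nf-\mathcal{T}_kf\Bigr|\le C\sum_n\jp{R_n-R_k}^{-2}\|\Pi_nf\|_{L_2(\mathcal{I}_1)}.
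$$
The right-hand side tends to zero, since the terms $\Pi_nf$ tend to zero in $L_2(\mathcal{I}_1)$ and a unit interval contains a bounded number of the $R_n$.

Finally, the kernel of $\mathcal{F}_R$ is even, so in its definition $f(x+t)$ may be replaced by $J_+f(x+t)+J_-f(x-t)$. By (25), the singularity at $t=0$ then cancels in $\mathcal{T}_k-\mathcal{F}_{R_k}$, and these operators are uniformly bounded from $\HH$ to $C(\mathcal{I}_0)$. For $f\in C_0^\infty(0,\pi)$ both $\mathcal{T}_kf$ and $\mathcal{F}_{R_k}f$ tend to $f$ uniformly on $\mathcal{I}_0$. Hence their difference tends to zero in $C(\mathcal{I}_0)$ for every $f\in\HH$. Theorem 3 is proved.

\bigskip
\centerline{REFERENCES}
\medskip

\begin{itemize}
\item[1.] P. Djakov, B. Mityagin. Unconditional convergence of spectral decompositions of 1D Dirac operators with regular boundary conditions. Indiana Univ. Math. J. 2012. V. 61. No. 1. P. 359--398.

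\item[2.] A.M. Savchuk, A.A. Shkalikov. The Dirac operator with complex-valued summable potential. Math. Notes. 2014. V. 96. No. 5. P. 777--810.

\item[3.] A.A. Lunyov, M.M. Malamud. On the Riesz basis property of root vectors system for $2\times2$ Dirac type operators. J. Math. Anal. Appl. 2016. V. 441. No. 1. P. 57--103.

\item[4.] B. Mityagin, P. Siegl. Eigensystems of Dirac operators with singular potentials. arXiv:2608.00865.

\item[5.] P. Djakov, B. Mityagin. Criteria for existence of Riesz bases consisting of root functions of Hill and 1D Dirac operators. J. Funct. Anal. 2012. V. 263. No. 8. P. 2300--2332.

\item[6.] A. Makin. On convergence of spectral expansions of Dirac operators with regular boundary conditions. arXiv:1902.02952.

\item[7.] M.M. Malamud, L.L. Oridoroga. On the completeness of the system of root vectors for first-order systems. arXiv:1109.3683.

\item[8.] A.A. Lunyov, M.M. Malamud. On the trace formulas and completeness property of root vectors systems for $2\times2$ Dirac type operators. arXiv:2312.15933.

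\item[9.] A. Makin. On the completeness of root function system of the Dirac operator with two-point boundary conditions. arXiv:2304.06108.

\item[10.] M.H. Stone. Irregular differential systems of order two and the related expansion problems. Trans. Amer. Math. Soc. 1927. V. 29. P. 23--53.

\item[11.] A. Minkin. Equiconvergence theorems for differential operators. arXiv:math/0602406.

\item[12.] A.A. Shkalikov. Boundary problems for ordinary differential equations with parameter in the boundary conditions. J. Soviet Math. 1986. V. 33. P. 1311--1342.

\item[13.] A. Minkin. Spectrality of ordinary differential operators. arXiv:math/0409181.

\item[14.] F. Faure, N. Roy, J. Sj\"ostrand. Semi-classical approach for Anosov diffeomorphisms and Ruelle resonances. arXiv:0802.1780.

\item[15.] D. Baskin, A. Vasy, J. Wunsch. Asymptotics of radiation fields in asymptotically Minkowski space. arXiv:1212.5141.

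\item[16.] S. Ivanov, N. Kalton. Interpolation of subspaces and applications to exponential bases in Sobolev spaces. arXiv:math/0104130.

\item[17.] R. Hunt, B. Muckenhoupt, R. Wheeden. Weighted norm inequalities for the conjugate function and Hilbert transform. Trans. Amer. Math. Soc. 1973. V. 176. P. 227--251.

\item[18.] E.B. Davies. Semi-classical states for non-self-adjoint Schr\"odinger operators. Comm. Math. Phys. 1999. V. 200. P. 35--41.

\item[19.] L. Carleson. On convergence and growth of partial sums of Fourier series. Acta Math. 1966. V. 116. P. 135--157.
\end{itemize}

\end{document}
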